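\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theo}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tr}{\operatorname{trk}}

\title{\textbf{Finite phylogenetic complexity beyond finite groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
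We extend phylogenetic complexity to subsets of arbitrary abelian groups and determine when it is finite for a subset together with all its powers. As a consequence, the closure of the torus orbit of a sum of $r$ nowhere-zero rank-one tensors has its ideal generated in degree bounded in terms of $r$ alone.
\end{abstract}

\noindent 2020 \emph{Mathematics Subject Classification}. Primary 13F65, Secondary 14M25, 52B20, 62R01.

\section{Introduction}

Sturmfels and Sullivant \cite{SS} attached to a finite abelian group $G$ the toric ideals of relations among $n$-tuples in $G$ with sum zero. These are the ideals of group-based models on claw trees. The supremum $\phi(G)$ of the degrees of their minimal generators is the \emph{phylogenetic complexity} of $G$, and Micha{\l}ek and Ventura proved that it is finite \cite{MV}. They ended their paper by asking for a general setting of polytopes and toric varieties in which ideal-theoretic finiteness still holds. In this article we give such a setting. The group may be infinite, and the condition on the sum may be arbitrary.

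\begin{definition}[{\bf Flow}]\label{def:flow}
Let $\Gamma$ be an abelian group and $U\subseteq\Gamma$. An \emph{alphabet} is a finite set in which every letter $a$ is given a \emph{value} $\bar a\in\Gamma$. For alphabets $A=(A_1,\dots,A_n)$ and a word $x\in A_1\times\dots\times A_n$, put $\sigma(x)=\sum_i\bar x_i$. The word is a \emph{flow} if $\sigma(x)\in U$.
\end{definition}

\begin{definition}[{\bf Phylogenetic complexity of a subset}]
Fix a field. Let $I(A,U)$ be the kernel of the monomial map $q_x\mapsto\prod_i t_{i,x_i}$, where $x$ runs over the flows. Let $\phi(\Gamma,U,n)$ be the supremum, over all choices of $n$ alphabets, of the degrees of minimal generators of $I(A,U)$. We set $\phi(\Gamma,U)=\sup_n\phi(\Gamma,U,n)$.
\end{definition}

The classical case is $\Gamma=A_i=G$ and $U=\{0\}$. In general neither the number nor the size of the alphabets is bounded. Thus even the finiteness of $\phi(\Gamma,U,3)$ does not follow from the Hilbert Basis Theorem, and it can fail. The role of the order of the group is taken by the following invariant.

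\begin{definition}[{\bf Triangular rank}]
The \emph{triangular rank} $\tr U$ is the supremum of the integers $m$ for which there are $a_1,\dots,a_m,b_1,\dots,b_m\in\Gamma$ with
\[
a_i+b_i\in U\quad\text{for all }i,\qquad a_i+b_j\notin U\quad\text{for all }i<j.
\]
\end{definition}

\begin{theo}[{\bf Theorems \ref{thm:bound} and \ref{thm:equiv}}]
For every $r$ there is an integer $D(r)$ such that $\phi(\Gamma,U)\le D(r)$ for every abelian group $\Gamma$ and every $U\subseteq\Gamma$ with $\tr U\le r$. Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] $\tr U$ is finite;
\item[(ii)] $\phi(\Gamma^m,U^m)$ is finite for every $m\geq 1$;
\item[(iii)] $\phi(\Gamma^3,U^3,3)$ is finite.
\end{enumerate}
\end{theo}

In a finite group $\tr\{0\}=|G|$, so we recover the theorem of \cite{MV}, which is not used in the proof. The hypothesis also holds for every Zariski open subset of a commutative algebraic group, and for the nonvanishing locus of every exponential polynomial. From this we obtain a uniform bound for torus orbit closures in secant varieties of Segre products (Corollary \ref{cor:tensor}). We also obtain that, for a group-based model on a claw tree with prescribed root distribution, the degree is bounded by a function of the number of possible root states, \emph{whatever the group} (Corollary \ref{cor:root}).

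The table compares these statements with earlier bounds.

\begin{center}
\begin{tabular}{|p{5.4cm}|p{2.9cm}|p{3.7cm}|p{2.1cm}|}
\hline
Variety & Level & Bound depends on & Source\\
\hline
Group-based, $\ZZ_2$, $\ZZ_3$, $\ZZ_2\times\ZZ_2$ & ideal & (degrees $2$, $3$, $4$) & \cite{SS,Mi,MV2}\\
\hline
Group-based, finite $G$ & ideal & $G$ & \cite{MV}\\
\hline
Secants of Segre products & set & secant order & \cite{DK}\\
\hline
Abelian equivariant models & set & number of states & \cite{DE}\\
\hline
Secants of Veronese varieties & ideal & secant order & \cite{Sa}\\
\hline
Toric variety of a matroid & ideal & rank & \cite{La}\\
\hline
Flows for any $U\subseteq\Gamma$ & ideal & $\tr U$ & Thm.~\ref{thm:bound}\\
\hline
Torus orbit of a sum of $r$ nowhere-zero rank-one tensors & ideal & $r$ & Cor.~\ref{cor:tensor}\\
\hline
\end{tabular}
\end{center}

Our proof is by compactness and gives no value for $D(r)$. In particular it does not settle the quantitative conjectures of \cite{SS} and \cite[Section 4]{MV}.

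Several ingredients come from earlier work. Tables, the idea of marking rare entries as dots, and the balancing of dots by quadratic moves are from \cite{MV}. Producing a common factor of two monomials is the strategy used for matroids by Blasiak \cite{Bl} and Laso\'n \cite{La}. Finiteness of $\tr U$ says that $x+y\notin U$ is an \emph{equation} in the sense of Srour, and the associated noetherian topology is familiar in model theory \cite{PS,MZ}. Lemma \ref{lem:thin} is a case of the sampling theorem of Vapnik and Chervonenkis \cite{VC}, and Lemma \ref{lem:assemble} uses the switching argument of Daykin and H\"aggkvist \cite{DH}.

Section \ref{sec:notation} sets up tables and the topology. Section \ref{sec:proof} proves the Main Theorem, starting with an outline in Subsection \ref{subs:idea}. Section \ref{sec:appl} contains the applications and an example showing their limits. Section \ref{sec:open} lists some questions.

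\section{Tables, Flats and Closed Sets}\label{sec:notation}

A \emph{table} is a list of $d$ words, written as the rows of a $d\times n$ array. Two tables are \emph{compatible} if corresponding columns agree as multisets of letters. Tables of flows represent monomials, and compatible pairs represent the binomials of $I(A,U)$.

\begin{definition}[{\bf Linked tables}]
Two compatible tables of flows $X$ and $Y$ are \emph{linked}, written $X\sim Y$, if they are joined by a sequence of compatible tables of flows in which any two consecutive ones have a row in common.
\end{definition}

We use the standard fact (cf.~\cite{DS}) that $I(A,U)$ has no minimal generator of degree $d$ if and only if any two compatible tables of flows with $d$ rows are linked.

\begin{definition}[{\bf Rank, Flats}]
Let $\mathcal N$ be a family of subsets of a set $\Delta$. Its \emph{rank} is the supremum of the $m$ for which there are $v_1,\dots,v_m\in\Delta$ and $N_1,\dots,N_m\in\mathcal N$ with $v_i\notin N_i$ for all $i$, and $v_j\in N_i$ for $i<j$. A \emph{flat} is an intersection of members of $\mathcal N$, with $\Delta$ as the empty intersection. The \emph{span} of a subset is the smallest flat containing it.
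\end{definition}

Suppose the rank is at most $\rho$. Then a chain of flats $V_0\supsetneq\dots\supsetneq V_m$ has $m\le\rho$. Indeed, choose $v_i\in V_{i-1}\setminus V_i$, and choose $N_i\supseteq V_i$ not containing $v_i$. Hence every flat is an intersection of at most $\rho$ members of $\mathcal N$, and every set has the same span as some subset of size at most $\rho$.

For the rest of this section let $U\subseteq\Gamma$ have finite triangular rank. We give $\Gamma$ the topology generated by the translates of $U$ and of $-U$. Translations and negation are homeomorphisms.

\begin{lemma}\label{lem:noeth}
This topology is noetherian. Every closed set is a finite Boolean combination of translates of $U$ and $-U$.
\end{lemma}

\begin{proof}
The translates of $\Gamma\setminus U$ form a family of rank $\tr U$, and so do those of $\Gamma\setminus(-U)$. Thus any union of generating open sets equals a finite subunion. By the Alexander subbase theorem every subspace is quasi-compact, so the space is noetherian. A closed set is an intersection of finite unions of complements of generating open sets, and by noetherianity finitely many of these unions suffice.
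\end{proof}

For a sequence $g=(g_1,g_2,\dots)$ in $\Gamma$ and a finite set $S$ of indices, write $g_S=\sum_{\nu\in S}g_\nu$. Let $\Sigma_N$ be the set of all $g_S$ with $S\neq\emptyset$ and $\min S\ge N$. The closures of the sets $\Sigma_N$ decrease, so they stabilize. We denote their limit by $T(g)$.

\begin{lemma}\label{lem:tail}
\begin{enumerate}
\item[(i)] A nonempty closed set $E$ with $E+E\subseteq E$ is a subgroup.
\item[(ii)] $T(g)$ is a closed subgroup containing all but finitely many $g_\nu$.
\item[(iii)] Every open neighbourhood of $0$ contains $g_S$ for some nonempty finite $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $e\in E$, the decreasing chain of closed sets $ke+E$ stabilizes. Hence $e+E=E$, which gives first $0\in E$ and then $-e\in E$.

(ii) Let $N$ be so large that $T=T(g)$ is the closure of $\Sigma_N$. Then $g_\nu\in T$ for $\nu\ge N$. If $u\in\Sigma_N$, then $u+\Sigma_{N'}\subseteq\Sigma_N$ for large $N'$, so $u+T\subseteq T$. Thus $\Sigma_N+t\subseteq T$ for each $t\in T$. Taking closures gives $T+t\subseteq T$, and (i) applies.

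(iii) By (ii), $0$ lies in the closure of $\Sigma_1$.
\end{proof}

Part (iii) replaces the fact that a long sequence in a finite group has a zero-sum subsequence.

\section{Finite complexity for sets of finite triangular rank}\label{sec:proof}

\subsection{Outline of the argument}\label{subs:idea}

We take compatible tables of flows $X$ and $Y$ with very many rows, and modify $X$ until it contains a row of $Y$. The proof in \cite{MV} instead merges columns and ends with finitely many ideals. That is not possible here, because the alphabets are unbounded.

First we find the smallest closed subgroup $H$ modulo which the columns are almost constant. The exceptional entries are called \emph{dots}. After quadratic moves, every row has a bounded number of dots. Then we proceed in three steps.
\begin{enumerate}
\item[(i)] Modulo $H$, a row is determined by its dots. We show that the dots of boundedly many rows of $X$ can be regrouped into rows that are flows modulo $H$, one of them being a row $y$ of $Y$ (Proposition \ref{prop:exchange}).
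\item[(ii)] By minimality of $H$, the other entries vary enough to correct errors that lie in $H$ and add up to zero (Proposition \ref{prop:absorb}).
\item[(iii)] Using such corrections, we turn a row that agrees with $y$ modulo $H$ into $y$ itself, a few columns at a time (Theorem \ref{thm:bound}).
\end{enumerate}

\subsection{Two finite lemmas}

In this subsection $\Delta$ is a finite set carrying a family of rank at most $\rho$, and $s\ge2$ is an integer. For a set $\cS$ of $s$-tuples in $\Delta$, let $f_{\cS}(p,L)$ be the proportion of tuples whose $p$-th entry lies in $L$.

\begin{lemma}[{\bf Thinning}]\label{lem:thin}
For every $\delta>0$ there is $K_0=K_0(s,\rho,\delta)$ with the following property. If $K_0\le K\le|\cS|$, then some $K$-element subset $\cS'\subseteq\cS$ satisfies $f_{\cS'}(p,L)\le f_{\cS}(p,L)+\delta$ for all $p$ and all flats $L$.
\end{lemma}

\begin{proof}
Draw $K$ tuples without replacement. If the inequality fails for $(p,L)$, it also fails when $L$ is replaced by the span of the drawn $p$-th entries lying in $L$. That flat is spanned by the $p$-th entries of at most $\rho$ draws.

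Fix $p$ and the positions of these draws, and condition on their outcomes. The flat is now determined. For large $K$, failure requires the proportion among the other draws to exceed its mean by at least $\delta/2$. By Hoeffding's inequality for sampling without replacement \cite{Ho}, this has probability at most $\exp(-\delta^2(K-\rho)/2)$. There are at most $s(K+1)^\rho$ choices of $p$ and positions, so the total probability of failure is less than $1$ for large $K$.
\end{proof}

From now on the family arises as follows. Some $s$-element subsets of $\Delta$ are declared \emph{admissible}, and $\mathcal N$ consists of the sets
\begin{equation}\label{eq:N}
N(F)=\{v\in\Delta:\ F\cup\{v\}\text{ is not admissible}\},\qquad |F|=s-1.
\end{equation}
A tuple is admissible if its entries form an admissible set. A \emph{box} is a product $B=V_1\times\dots\times V_s$ of flats.

\begin{lemma}[{\bf Assembling}]\label{lem:assemble}
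Let $B$ be a box, and let $\Delta_p\subseteq V_p$, for $1\le p\le s$, be disjoint sets of the same size $m\ge s^2$. Suppose that
\begin{enumerate}
\item[(a)] each $v\in\Delta_p$ is the $p$-th entry of an admissible tuple in $B$;
\item[(b)] each flat $L\subsetneq V_p$ contains at most $m/(2s^2)$ elements of $\Delta_p$.
\end{enumerate}
Then $\bigcup_p\Delta_p$ can be partitioned into admissible sets.
\end{lemma}

\begin{proof}
Consider a partially filled tuple that extends to an admissible tuple in $B$, and an empty position $p$. The elements of $V_p$ whose insertion at $p$ destroys this property form the set $V_p\cap\bigcap_FN(F)$. Here $F$ runs over the completions in $B$, with distinct entries, of all positions other than $p$. This set is a flat properly contained in $V_p$. So if one entry is prescribed in its $\Delta_p$ and the others are drawn independently and uniformly from theirs, (a) and (b) show that the tuple is inadmissible with probability at most $(s-1)/(2s^2)$.

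Partition $\bigcup_p\Delta_p$ into $m$ tuples of $\prod_p\Delta_p$, with as many admissible ones as possible. Suppose that one of them, $e_0$, is inadmissible. Draw $e_1,\dots,e_{s-1}$ independently and uniformly from the $m$ tuples. For $t\in\ZZ_s$, form the tuple that takes its $p$-th entry from $e_{p+t}$, with indices modulo $s$.

Each of these $s$ tuples has one entry from $e_0$ and independent uniform entries elsewhere. So the probability that one of them is inadmissible is less than $1/2$. The probability that $e_0,\dots,e_{s-1}$ are not distinct is at most $s^2/(2m)\le1/2$. Hence we can replace $s$ distinct tuples, including $e_0$, by $s$ admissible ones, contrary to maximality.
\end{proof}

\subsection{Proof of the bound}\label{subs:proof}

Fix $r$ and suppose that no $D(r)$ exists. Then for each $\nu$ there are a pair $(\Gamma_\nu,U_\nu)$ with $\tr U_\nu\le r$, alphabets, and compatible tables of flows $X_\nu\not\sim Y_\nu$ with at least $\nu$ rows. Take a nonprincipal ultraproduct of these data (see \cite{Go}). We get an abelian group $\Gamma$, an internal subset $U$ with $\tr U\le r$, and hyperfinite tables $X\not\sim Y$ with an infinite number $d$ of rows. We will reach a contradiction by proving $X\sim Y$.

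In this subsection \emph{finite} means finite in the standard sense, and $O(d)$ means at most $Cd$ for a finite $C$. All tables, alphabets and vectors are internal. Sequences $g_1,g_2,\dots$ are indexed by the standard integers. Besides transfer, we use the following facts.
\begin{itemize}
\item The relation $\sim$ is internal. Compatible tables of flows that differ in finitely many rows are linked.
\item An internal function with values in the nonnegative hyperintegers attains its minimum. If all its values are finite, it has a finite upper bound.
\item Section \ref{sec:notation} applies to $(\Gamma,U)$. By Lemma \ref{lem:noeth}, closed subsets of $\Gamma$ are internal.
\item For a hyperfinite set $\cS$, the standard part $\mu(\cS)$ of $|\cS|/d$ is finitely additive. We call $\cS$ \emph{null} if $\mu(\cS)=0$.
\end{itemize}

\subsubsection*{Regrouping}

Let $\Delta$ be a hyperfinite set with an internal family of admissible $s$-sets, where $s\ge2$ is finite. Assume that the family \eqref{eq:N} has finite rank $\rho$. Let $\cX$ and $\cY$ be internal partitions of $\Delta$ into $d$ blocks of size $s$, with all blocks of $\cY$ admissible. We order every block and regard it as a tuple. Flats are finite intersections of internal sets, so they are internal.

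\begin{definition}[{\bf Spread}]
An internal set $\cS\subseteq\cY$ with $\mu(\cS)>0$ is \emph{$\epsilon$-spread} in the box $B=\prod_pV_p$ if $\cS\subseteq B$ and
\[
\mu\{y\in\cS:\ y_p\in L\}\le\epsilon\,\mu(\cS)\qquad\text{for all $p$ and all flats }L\subsetneq V_p.
\]
\end{definition}

\begin{lemma}\label{lem:partition}
Let $\epsilon>0$ be real. Up to a null set, every internal $\cS\subseteq\cY$ is a finite disjoint union of sets, each of which is $\epsilon$-spread in some box.
\end{lemma}

\begin{proof}
A \emph{face} of a box is obtained by replacing one of its flats by a strictly smaller one. Chains of boxes have length at most $s\rho$. So we may fix a box $B=\prod_pV_p$ containing $\cS$ and assume the lemma for subsets of its faces. If finitely many faces cover $\cS$ up to a null set, we are done. Assume they do not.

We first find $\cS_0\subseteq\cS$ that is $(\epsilon/2)$-spread in $B$. Fix an integer $N>4\rho/\epsilon$. We define boxes $B^k=\prod_pV_p^k\subseteq B$ successively for $k=1,\dots,N$. Consider the faces of $B$ obtained by replacing some $V_p$ by the span of some of $V_p^1,\dots,V_p^{k-1}$ (possibly none), whenever this span differs from $V_p$. Let $\cZ_k$ be the union of these finitely many faces. Choose $B^k$ minimal such that
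\[
\cS_k=(\cS\cap B^k)\setminus\cZ_k
\]
is not null. Then $\cS_k$ is $0$-spread in $B^k$. If $B^k=B$ for some $k$, take $\cS_0=\cS_k$. Otherwise $B^k\subseteq\cZ_l$ for all $l>k$, so the sets $\cS_k$ are disjoint. Thin all of them to the size of the smallest one, using the transfer of Lemma \ref{lem:thin} with $\delta=\epsilon/4$. Let $\cS_0$ be the union of the thinned sets.

Let $L\subsetneq V_p$ be a flat. If $V_p^k\not\subseteq L$, then $L\cap V_p^k\subsetneq V_p^k$. So, up to an infinitesimal, at most a proportion $\epsilon/4$ of the $k$-th thinned set has its $p$-th entry in $L$. Now list the $k$ with $V_p^k\subseteq L$. Since $\cS_k$ avoids $\cZ_k$, each of these $V_p^k$ strictly enlarges the span of the previous ones. Hence there are at most $\rho$ of them. As $\rho/N<\epsilon/4$, the set $\cS_0$ is $(\epsilon/2)$-spread in $B$.

Next select faces of $B$ one at a time, as long as some face contains a not yet covered part of $\cS\setminus\cS_0$ of measure greater than $\epsilon\mu(\cS_0)/2$. The process stops after finitely many steps. Let $\cZ$ be the union of the selected faces. Then $\cS_0\cup(\cS\setminus\cZ)$ is $\epsilon$-spread in $B$. The rest of $\cS$ lies in finitely many faces, where the induction hypothesis applies.
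\end{proof}

\begin{proposition}[{\bf Regrouping}]\label{prop:exchange}
Let finitely many blocks of $\cX$ and of $\cY$ be forbidden. There is a finite set $\cR$ of non-forbidden blocks of $\cX$ whose union can be partitioned into admissible sets, one of which is a non-forbidden block of $\cY$.
\end{proposition}

\begin{proof}
Put $\epsilon=1/(14s^2)$. By Lemma \ref{lem:partition}, up to a null set $\cY$ is the disjoint union of $\cY_1,\dots,\cY_t$, where $\cY_c$ is $\epsilon$-spread in a box $\prod_pV_{c,p}$. Let $m_c=\mu(\cY_c)>0$. Give the $p$-th entry of each tuple of $\cY_c$ the colour $(c,p)$, and give all other elements the colour $0$.

The \emph{pattern} of a block of $\cX$ is the tuple of colours of its entries. Let $\cX_\pi$ be the set of blocks with pattern $\pi$, and put $q_\pi=\mu(\cX_\pi)$. From now on $\pi$ runs only over the patterns with $q_\pi>0$. None of these uses the colour $0$. If $\pi(c,p)$ denotes the number of occurrences of $(c,p)$ in $\pi$, then
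\[
\sum_\pi q_\pi\,\pi(c,p)=m_c\qquad\text{for all }c,p.
\]
The condition that $\sum_\pi k_\pi\pi(c,p)$ be independent of $p$, for each $c$, defines a rational linear subspace containing $(q_\pi)$. Choose a rational point $(k_\pi)$ in it with $q_\pi/2\le k_\pi\le2q_\pi$. Let $K$ be a large finite integer with all $Kk_\pi$ integral, and put
\[
n_c=K\sum_\pi k_\pi\,\pi(c,p)\ \ge\ Km_c/2.
\]

All $y\in\cY_1$ outside a null set are non-forbidden and meet only non-forbidden blocks of the sets $\cX_\pi$. Fix such a $y$, and let $\cR_0$ be the set of at most $s$ blocks of $\cX$ that it meets. Fix a real $\delta>0$ with $4s\delta\le\epsilon\min_cm_c$. Apply Lemma \ref{lem:thin} to the non-forbidden blocks of each $\cX_\pi\setminus\cR_0$, and so extend $\cR_0$ to a set $\cR$ with exactly $Kk_\pi$ blocks of pattern $\pi$. The union of $\cR$ has exactly $n_c$ elements of colour $(c,p)$.

Let $L\subsetneq V_{c,p}$ be a flat. Up to an infinitesimal, the number of these elements that lie in $L$ is at most
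\[
s^2+\sum_\pi\ \sum_{u:\ \pi_u=(c,p)}2Kq_\pi\bigl(f_{\cX_\pi}(u,L)+\delta\bigr)\ \le\ s^2+2K\epsilon m_c+2Ks\delta.
\]
Here we used that the sum of the terms $q_\pi f_{\cX_\pi}(u,L)$ is infinitely close to $\mu\{y'\in\cY_c:y'_p\in L\}$. For large $K$, independent of $L$, the number is therefore at most
\[
3K\epsilon m_c\le6\epsilon n_c\le(n_c-1)/(2s^2).
\]

Set aside the block $y$, which has one element of each colour $(1,p)$. For each $c$, the remaining elements of colours $(c,1),\dots,(c,s)$ satisfy condition (b) of Lemma \ref{lem:assemble} for the box $\prod_pV_{c,p}$. They satisfy (a) because each lies in its own block of $\cY_c$. The transfer of that lemma partitions them into admissible sets.
\end{proof}

\subsubsection*{Dots}

We return to the tables $X$ and $Y$. Consider a table with at most $d$ rows. A closed subgroup $E$ \emph{confines} it if there is a vector $(\beta_i)$ such that all but $O(d)$ entries have their value in $\beta_i+E$, where $i$ is the column of the entry. This depends only on the columns as multisets.

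The group $\Gamma$ confines every table. If $E$ and $E'$ confine a table, so does $E\cap E'$: in column $i$ take a point of $(\beta_i+E)\cap(\beta_i'+E')$, or any point if this set is empty. By Lemma \ref{lem:noeth} there is a smallest closed subgroup $H$ that confines $X$, equivalently $Y$. Fix a corresponding vector $(\beta_i)$.

\begin{definition}[{\bf Dots}]
An entry in column $i$ is a \emph{dot} if its value is not in $\beta_i+H$.
\end{definition}

\begin{lemma}\label{lem:spread}
After replacing $X$ and $Y$ by linked tables, we may assume that every row has at most $s$ dots, for some finite $s\ge2$.
\end{lemma}

\begin{proof}
Among the tables linked to $X$, choose one minimizing the sum of the squares of the numbers of dots in the rows. There are $O(d)$ dots, so some row $x'$ has finitely many.

Suppose a row $x$ has infinitely many. Choose a sequence of distinct columns $i_\nu$ in which $x$ has a dot and $x'$ does not, and put $g_\nu=\bar x_{i_\nu}-\bar x'_{i_\nu}$. The set
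\[
\{g:\ \sigma(x)-g\in U,\ \ \sigma(x')+g\in U\}
\]
is an open neighbourhood of $0$. By Lemma \ref{lem:tail}(iii) it contains some $g_S$ with $S$ finite and nonempty. Swapping the entries of $x$ and $x'$ in the columns indexed by $S$ gives two flows and lowers the sum of squares. This is a contradiction.

Hence every row has finitely many dots, and their number has a finite bound. The same argument applies to $Y$.
\end{proof}

A single row might carry almost all the variation of the columns. We must avoid aiming at such a row.

\begin{definition}[{\bf Dispensable row}]
A row $y$ of $Y$ is \emph{dispensable} if every closed subgroup confining the table $Y\setminus y$ contains $H$.
\end{definition}

\begin{lemma}\label{lem:disp}
All but finitely many rows of $Y$ are dispensable.
\end{lemma}

\begin{proof}
Otherwise there are rows $y_1,y_2,\dots$, in distinct positions, and closed subgroups $E_\nu\not\supseteq H$ confining $Y\setminus y_\nu$. By noetherianity, $E_1\cap\dots\cap E_m\subseteq E_{m+1}$ for some $m$. Thus $E=E_{m+1}$ confines $Y\setminus\{y_1,\dots,y_m\}$, with a vector $\beta'$. It also confines $Y\setminus y_{m+1}$, with a vector $\beta''$.

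These two tables have $d-m-1$ rows in common. In a column where $\beta'_i\not\equiv\beta''_i\pmod E$, each common row is exceptional for $\beta'$ or for $\beta''$. So there are only finitely many such columns. The row $y_{m+1}$ has $O(d)$ exceptional entries for $\beta'$, hence also for $\beta''$. Therefore $E$ confines $Y$, and so $E\supseteq H$, a contradiction.
\end{proof}

We now put the dots into the setting of Proposition \ref{prop:exchange}. In each column, match the entries of $X$ with those of $Y$ letter by letter. Then the dots of the two tables form a single set. Add dummy elements to obtain a set $\Delta$ of size $sd$. Pad the dots of each row with dummies, so as to get partitions $\cX$ and $\cY$ of $\Delta$ into blocks of size $s$, indexed by the rows of $X$ and of $Y$.

A dot $v$ in column $i$ has \emph{weight} $\omega(v)=\bar v-\beta_i$. A dummy has weight $0$ and is given a new column of its own. Call an $s$-set $F$ \emph{admissible} if its elements lie in distinct columns and
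\[
\sum_i\beta_i+\sum_{v\in F}\omega(v)\in U+H.
\]
For any word $w$, the sum $\sigma(w)$ is congruent modulo $H$ to $\sum_i\beta_i$ plus the weights of its dots. So the blocks of $\cY$ are admissible.

\begin{lemma}\label{lem:dotrank}
For this notion of admissibility, the family \eqref{eq:N} has rank at most $r(1+(s-1)r)$.
\end{lemma}

\begin{proof}
First, $\tr(U+H)\le r$. Indeed, in a triangular pattern for $U+H$ we can shift each $a_i$ by an element of $H$ so that $a_i+b_i\in U$, and we get a pattern for $U$.

Let $F_i\cup\{v_i\}$ be admissible for $1\le i\le m$, and let $F_i\cup\{v_j\}$ be inadmissible for $i<j$. Say that $i<j$ \emph{clash} if $v_j$ lies in a column used by $F_i$. A set of indices without clashes yields a triangular pattern for $U+H$, so it has at most $r$ elements. Indices whose elements $v_i$ lie in one column do not clash. Hence each column contains $v_i$ for at most $r$ indices $i$, and each index clashes with at most $(s-1)r$ later ones. A greedy choice gives at least $m/(1+(s-1)r)$ indices without clashes.
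\end{proof}

\subsubsection*{Correcting errors}

For a table $W$ with rows $w_1,\dots,w_d$, put $\sigma(W)=(\sigma(w_j))_j\in\Gamma^d$. We write $g\,e_j$ for the vector with $g$ in position $j$ and zeros elsewhere. For a row $y$ of $Y$, define
\[
\Omega_y=\{\xi\in\Gamma^d:\ \xi_j\in U\text{ for all }j,\ \text{ and }\ \xi_1+\xi_2-\sigma(y)\in U\}.
\]
The last condition says that row $2$ could compensate for turning row $1$ into $y$. For any $\xi\in\Gamma^d$ and $j\ne k$,
\begin{equation}\label{eq:open}
\{g\in\Gamma:\ \xi+g(e_j-e_k)\in\Omega_y\}\quad\text{is open.}
\end{equation}
This is because at most three of the defining conditions depend on $g$, and each of them has the form $c\pm g\in U$.

\begin{proposition}[{\bf Correction}]\label{prop:absorb}
Let $y$ be dispensable. Let $W$ be a table of words, not necessarily flows, that is compatible with $Y$ and has at most $s$ dots in each row. Let some entries of $w_1$ that agree with $y$ be declared \emph{protected}. Let $\eta\in H^d$ have finite support and sum zero, with $\eta_1=0$ if there is a protected entry.

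If $\sigma(W)+\eta\in\Omega_y$, then one can permute finitely many unprotected entries that are not dots, each within its column, to get a table $W'$ with $\sigma(W')\in\Omega_y$.
\end{proposition}

\begin{proof}
Call an entry \emph{movable} if it is neither protected nor a dot. A \emph{shuffle} is a permutation of finitely many movable entries of $W$ within their columns. Its \emph{effect} is the change it makes to $\sigma(W)$. Shuffles in disjoint sets of columns can be combined, and then their effects add.

Let $\cG$ be the set of finitely supported $\gamma\in\Gamma^d$ with the following property:
\begin{quote}
for every finite set $F$ of columns and every $\xi$ with $\xi+\gamma\in\Omega_y$, some shuffle avoiding $F$ has an effect $\gamma'$ with $\xi+\gamma'\in\Omega_y$.
\end{quote}
We must show that $\eta\in\cG$. Clearly $0\in\cG$. Also $\cG$ is closed under addition: replace one summand by the effect of a shuffle, and then the other by the effect of a shuffle in new columns.

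\emph{Step 1: two rows.} Let $k\ne l$, and let $i_1,i_2,\dots$ be distinct columns in which both $w_k$ and $w_l$ are movable. Put $a_\nu=\bar w_{l,i_\nu}-\bar w_{k,i_\nu}$. Swapping the two rows in the columns indexed by $S$ has effect $a_S(e_k-e_l)$. Any open set meeting $T(a)$ contains sums $a_S$ with $\min S$ arbitrarily large. By \eqref{eq:open},
\begin{equation}\label{eq:two}
T(a)\,(e_k-e_l)\subseteq\cG.
\end{equation}

\emph{Step 2: a closed subgroup.} Fix two rows $j\ne k$ without protected entries, and let
\[
E=\{h\in\Gamma:\ h(e_j-e_k)\in\cG\}.
\]
Suppose $h$ lies in the closure of $E$ and $\xi+h(e_j-e_k)\in\Omega_y$. By \eqref{eq:open} the same holds for some $h'\in E$, and this provides the required shuffle. So $E$ is closed. By Lemma \ref{lem:tail}(i) it is a subgroup.

\emph{Step 3: three rows.} Let $l\notin\{j,k\}$, and let $i_1,i_2,\dots$ be distinct columns in which $w_j$, $w_k$ and $w_l$ are all movable. Put
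\[
g_\nu=\bar w_{l,i_\nu}-\bar w_{j,i_\nu},\qquad a_\nu=\bar w_{l,i_\nu}-\bar w_{k,i_\nu}.
\]
We claim that $T(g)\subseteq E$. Let $h\in T(g)$, let $F$ be finite, and suppose $\xi+h(e_j-e_k)\in\Omega_y$. By \eqref{eq:open} there is a finite $S$ with $\xi+g_S(e_j-e_k)\in\Omega_y$. We may take $\min S$ so large that the columns indexed by $S$ avoid $F$ and $a_S\in T(a)$.

In these columns, move the entry of row $l$ to row $j$, that of row $j$ to row $k$, and that of row $k$ to row $l$. The effect is
\[
\gamma=g_S(e_j-e_k)+a_S(e_k-e_l).
\]
Thus $(\xi+\gamma)-a_S(e_k-e_l)\in\Omega_y$. Since $T(a)$ is a group, $-a_S(e_k-e_l)\in\cG$ by \eqref{eq:two}. So a further shuffle, avoiding $F$ and the columns already used, takes $\xi+\gamma$ into $\Omega_y$. This proves the claim.

\emph{Step 4: $E$ contains $H$.} Fix a row $l$. We claim that only finitely many of its unprotected entries satisfy $\bar w_{l,i}\notin\bar w_{j,i}+E$. This is trivial for $l=j$. Otherwise, if there were infinitely many, we could discard the finitely many columns where one of the rows $j,k,l$ has a dot and choose a sequence among the others. By Lemma \ref{lem:tail}(ii), this would contradict Step 1 if $l=k$, and Step 3 if $l\ne k$.

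As $E$ is internal, these numbers have a finite bound independent of $l$. Hence all but $O(d)$ unprotected entries have their value in $\bar w_{j,i}+E$. In each column, the multiset of unprotected entries contains the corresponding column of $Y\setminus y$. So $E$ confines $Y\setminus y$. Since $y$ is dispensable, $H\subseteq E$.

Finally, $\eta=\sum_{j\ne2}\eta_j(e_j-e_2)$ is a finite sum of elements of $\cG$.
\end{proof}

\begin{theorem}\label{thm:bound}
For every $r$ there is an integer $D(r)$ such that $\tr U\le r$ implies $\phi(\Gamma,U)\le D(r)$.
\end{theorem}

\begin{proof}
We continue with $X\not\sim Y$ as above. Call a table $W\sim X$ \emph{good for $y$} if every row has at most $s$ dots, $w_1$ has the same dots as $y$ (the same letters in the same columns), and $\sigma(W)\in\Omega_y$.

\emph{Step 1: some table is good for a dispensable row.} Reserve a row $z$ of $X$. By Lemmas \ref{lem:disp} and \ref{lem:dotrank}, we can apply Proposition \ref{prop:exchange} repeatedly. We get pairwise disjoint finite sets $\cR_1,\cR_2,\dots$ of rows of $X$, none containing $z$, such that the blocks of $\cR_\nu$ can be regrouped into $|\cR_\nu|$ admissible sets. One of these sets is the block of a dispensable row $y_\nu$.

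Turn these admissible sets into words. Place each dot in its column, and distribute the other entries of each column of $\cR_\nu$ among the free positions. The dots of an admissible set lie in distinct columns, so the numbers match. We obtain a table $\cR_\nu'$ compatible with $\cR_\nu$, whose rows $w$ satisfy $\sigma(w)\in U+H$.

For each such row choose a target $u(w)\in U$ with $\sigma(w)-u(w)\in H$. For the row that has the dots of $y_\nu$, choose the target $\sigma(y_\nu)$. Put
\[
h_\nu=\sum_{w\in\cR_\nu'}\bigl(\sigma(w)-u(w)\bigr)\in H.
\]
By Lemma \ref{lem:tail}(iii) there is a nonempty finite $S$ with $\sigma(z)+h_S\in U$.

Let $W^*$ be obtained from $X$ by replacing $\cR_\nu$ by $\cR_\nu'$ for all $\nu\in S$. Fix $\nu\in S$ and put $y=y_\nu$. Order the rows so that the new row with the dots of $y$ comes first and $z$ comes second. Define $\xi$ to be $u(w)$ on each new row $w$, to be $\sigma(z)+h_S$ on $z$, and to be the row sum on every other row.

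Then $\xi\in\Omega_y$, because $\xi_1=\sigma(y)$. The vector $\eta=\xi-\sigma(W^*)$ lies in $H^d$ and has finite support and sum zero. Proposition \ref{prop:absorb}, with no protected entries, gives a table of flows with the same dots as $W^*$ and with row sums in $\Omega_y$. It differs from $X$ in finitely many rows, so it is good for $y$.

\emph{Step 2: some good table has first row $y$.} The tables good for $y$ form an internal set. Choose one, $W$, for which the set $J$ of columns where $w_1$ differs from $y$ has minimal size. Suppose $J\neq\emptyset$. For $i\in J$, neither $w_{1,i}$ nor $y_i$ is a dot, so $g_i=\bar y_i-\bar w_{1,i}\in H$.

There is a nonempty finite $S\subseteq J$ with
\[
\sigma(w_1)+g_S\in U,\qquad\sigma(w_2)-g_S\in U.
\]
If $J$ is infinite, this follows from Lemma \ref{lem:tail}(iii). If $J$ is finite, take $S=J$. The two sums are then $\sigma(y)$ and $\sigma(w_1)+\sigma(w_2)-\sigma(y)$, and both lie in $U$.

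For each $i\in S$, compatibility with $Y$ shows that some other row has the letter $y_i$ in column $i$. Swap that entry with $w_{1,i}$, and call the resulting table $W^*$. Put $\xi=\sigma(W)+g_S(e_1-e_2)$. Then $\xi\in\Omega_y$, since $\xi_1+\xi_2=\sigma(w_1)+\sigma(w_2)$. The vector $\eta=\xi-\sigma(W^*)$ lies in $H^d$, has finite support and sum zero, and satisfies $\eta_1=0$.

Protect all entries of the first row of $W^*$ that agree with $y$, and apply Proposition \ref{prop:absorb}. The result differs from $W$ in finitely many rows and has the same dots, so it is good for $y$. Its first row differs from $y$ only in columns of $J\setminus S$. This contradicts minimality.

Hence $w_1=y$ and $X\sim W\sim Y$, which is the desired contradiction.
\end{proof}

\subsection{The converse}

\begin{theorem}\label{thm:equiv}
If $\tr U\ge m\ge2$, then $\phi(\Gamma^3,U^3,3)\ge2m$. Consequently, conditions {\rm(i)--(iii)} of the Main Theorem are equivalent.
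\end{theorem}

\begin{proof}
We embed the cycle relation of the no-three-way-interaction model \cite{DS}. Let $a_1,\dots,a_m$ and $b_1,\dots,b_m$ be a triangular pattern. Take three alphabets with the following values in $\Gamma^3$, where $i,j\in\{1,\dots,m\}$ and $k\in\{1,2\}$:
\[
(i,j)\mapsto(a_j,0,b_i),\qquad(j,k)\mapsto(b_j,a_k,0),\qquad(k,i)\mapsto(0,b_k,a_i).
\]
A word $((i,j),(j',k),(k',i'))$ can be a flow only if $j\ge j'$, $k\ge k'$ and $i'\ge i$. It is a flow if all three are equalities, and we then denote it by $[i,j,k]$. Reading $m+1$ as $1$, let
\[
X=\{[i,i,1],\,[i,i+1,2]\}_{i=1}^m,\qquad Y=\{[i,i,2],\,[i,i+1,1]\}_{i=1}^m.
\]
These tables are compatible, and no letter occurs twice in a column.

Let $W$ be any table of flows compatible with them. The totals $\sum(j-j')$, $\sum(k-k')$ and $\sum(i'-i)$ over the rows of $W$ are determined by the columns, so they vanish. Hence every row has the form $[i,j,k]$. The pairs $(i,j)$ that occur are the edges of a bipartite cycle of length $2m$, and the second and third columns force $k$ to alternate along it. So $W$ is $X$ or $Y$. As these have no common row, they give a minimal generator of degree $2m$.

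This proves (iii)$\Rightarrow$(i), and (ii)$\Rightarrow$(iii) is trivial. Assume (i). In a triangular pattern for $U^m$, colour each pair $i<j$ by a coordinate in which $a_i+b_j$ is outside $U$. A monochromatic set of indices gives a pattern for $U$. By Ramsey's theorem $\tr U^m$ is finite, and Theorem \ref{thm:bound} gives (ii).
\end{proof}

\section{Tensors, root distributions and algebraic groups}\label{sec:appl}

We take $D(r)\geq1$ from now on.

\begin{corollary}\label{cor:fun}
Let $K$ be a field, and let $f\colon\Gamma\to K$ be a function whose translates span a space of dimension at most $r$. Then $\phi(\Gamma,\{f\ne0\})\le D(r)$.
\end{corollary}

\begin{proof}
A triangular pattern of length $m$ gives an $m\times m$ triangular matrix $(f(a_i+b_j))$ with nonzero diagonal. Its rank is at most $r$.
\end{proof}

\begin{corollary}\label{cor:tensor}
Let $K$ be an algebraically closed field, and let
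\[
T=\sum_{c=1}^r v_{c,1}\otimes\dots\otimes v_{c,n}\ \in\ K^{A_1}\otimes\dots\otimes K^{A_n}.
\]
Let $Z$ be the closure of the orbit of $T$ under the product of the diagonal tori. If no $v_{c,i}$ has a zero coordinate, the ideal of $Z$ is generated in degree at most $D(r)$. If zero coordinates occur in at most $m$ of the $n$ factors, it is generated in degree at most $D(2^mr)$.
\end{corollary}

\begin{proof}
Let the exceptional factors be the first $m$, allowing $m=0$. Take $\Gamma=(K^\times)^r\times(K^r)^m$, where the last $m$ groups are additive, and put
\[
f(u;w^1,\dots,w^m)=\sum_{c=1}^r u_c\,w^1_c\cdots w^m_c.
\]
The translates of $f$ lie in the span of the $2^mr$ functions $u_c\prod_{i\in J}w^i_c$, for $J\subseteq\{1,\dots,m\}$.

For $a\in A_i$, let the value $\bar a$ have the component $(v_{c,i}(a))_c$ in $(K^\times)^r$ if $i>m$, and in the $i$-th copy of $K^r$ if $i\le m$. All its other components are neutral. Then the coordinate of $T$ indexed by a word $x$ is $f(\sigma(x))$. After rescaling coordinates, the ideal of $Z$ is generated by $I(A,\{f\ne0\})$ and the variables outside the support of $T$. Now apply Corollary \ref{cor:fun}.
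\end{proof}

Let $G$ be a finite abelian group, and fix a distribution $\pi$ at the centre of a claw tree with $n$ leaves. In Fourier coordinates \cite{SS}, the group-based model with this root distribution is parametrized by
\[
q_{\chi_1,\dots,\chi_n}=\Bigl(\sum_{g\in G}\pi(g)\,\chi_1(g)\cdots\chi_n(g)\Bigr)\prod_{i=1}^nt_{i,\chi_i},
\]
where the $\chi_i$ are characters of $G$. The uniform distribution gives the ideals that define $\phi(G)$. The factor in parentheses is a sum of nowhere-zero rank-one tensors, one for each $g$ with $\pi(g)\ne0$. So Corollary \ref{cor:tensor} applies.

\begin{corollary}\label{cor:root}
If $\pi$ is supported on at most $r$ states, the ideal of the affine cone parametrized above is generated in degree at most $D(r)$, for every $G$ and every $n$.
\end{corollary}

\begin{corollary}
Let $\Gamma$ be the group of points of a commutative algebraic group over an algebraically closed field $K$, and let $U\subseteq\Gamma$ be Zariski open. Then $\phi(\Gamma,U)$ is finite.
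\end{corollary}

\begin{proof}
Suppose $\tr U$ is infinite. Then over an ultrapower of $K$ there is an infinite triangular pattern $(a_i,b_i)$. The Zariski closed sets
\[
\{b:\ a_i+b\notin U\text{ for all }i\le m\}
\]
strictly decrease with $m$, which is impossible. So Theorem \ref{thm:bound} applies.
\end{proof}

The restriction on zeros in Corollary \ref{cor:tensor} cannot be dropped. In particular, bounded rank of all flattenings is not enough for a degree bound.

\begin{example}
Consider the following tensor of rank at most four in $(\CC^{\{0,a,b\}})^{\otimes n}\otimes\CC^{\{0,1\}}$:
\[
(e_0+e_a+e_b)^{\otimes n}\otimes e_0-(e_0-e_a-e_b)^{\otimes n}\otimes e_0+e_a^{\otimes n}\otimes e_1+e_b^{\otimes n}\otimes e_1.
\]
Its support consists of $a\cdots a1$, of $b\cdots b1$, and of the words that end in $0$ and have an odd number of nonzero letters. Let $X$ consist of $a\cdots a1$ and the $n$ words that end in $0$ and have a single nonzero letter, equal to $b$. Define $Y$ by interchanging $a$ and $b$. The two tables are compatible.

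Any compatible table with rows in the support has exactly one row ending in $1$. Its other $n$ rows share $n$ nonzero letters and need at least one each. So the table is $X$ or $Y$, and the ideal of the orbit closure has a minimal generator of degree $n+1$.
\end{example}

\section{Open questions}\label{sec:open}

The first problem is to remove the ultraproduct.

\begin{question}
How fast does the best possible $D(r)$ grow?
\end{question}

Theorem \ref{thm:equiv} shows that three leaves detect finiteness for all the powers of $U$. We do not know whether this holds without passing to powers. A positive answer would be a qualitative counterpart of the conjecture, recalled in \cite[Section 4]{MV}, that $\phi(G)$ is essentially attained on three leaves.

\begin{question}
Does $\phi(\Gamma,U,3)<\infty$ imply $\phi(\Gamma,U)<\infty$?
\end{question}

For matroids of fixed rank, Laso\'n \cite{La} also bounds Gr\"obner bases and higher syzygies. His argument aims at a prescribed row of the second table. Ours must choose a typical one, so it gives no such consequence.

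\begin{question}
Is the degree of the minimal $p$-th syzygies of $I(A,U)$ bounded in terms of $p$ and $\tr U$?
\end{question}

{\footnotesize
\begin{thebibliography}{MV2}

\bibitem[Bl]{Bl} J.~Blasiak, \emph{The toric ideal of a graphic matroid is generated by quadrics}, Combinatorica 28 (2008), 283--297.

\bibitem[DH]{DH} D.~E.~Daykin and R.~H\"aggkvist, \emph{Degrees giving independent edges in a hypergraph}, Bull. Austral. Math. Soc. 23 (1981), 103--109.

\bibitem[DS]{DS} P.~Diaconis and B.~Sturmfels, \emph{Algebraic algorithms for sampling from conditional distributions}, Ann. Statist. 26 (1998), 363--397.

\bibitem[DE]{DE} J.~Draisma and R.~H.~Eggermont, \emph{Finiteness results for Abelian tree models}, arXiv:1207.1282.

\bibitem[DK]{DK} J.~Draisma and J.~Kuttler, \emph{Bounded-rank tensors are defined in bounded degree}, arXiv:1103.5336.

\bibitem[Go]{Go} R.~Goldblatt, \emph{Lectures on the Hyperreals}, Graduate Texts in Mathematics 188, Springer, 1998.

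\bibitem[Ho]{Ho} W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem[La]{La} M.~Laso\'n, \emph{On the toric ideals of matroids of a fixed rank}, arXiv:1601.08199.

\bibitem[MZ]{MZ} A.~Martin-Pizarro and M.~Ziegler, \emph{Equational theories of fields}, arXiv:1702.05735.

\bibitem[Mi]{Mi} M.~Micha{\l}ek, \emph{Finite phylogenetic complexity of $\ZZ_p$ and invariants for $\ZZ_3$}, arXiv:1508.04177.

\bibitem[MV]{MV} M.~Micha{\l}ek and E.~Ventura, \emph{Finite phylogenetic complexity and combinatorics of tables}, arXiv:1606.07263.

\bibitem[MV2]{MV2} M.~Micha{\l}ek and E.~Ventura, \emph{Phylogenetic complexity of the Kimura 3-parameter model}, arXiv:1704.02584.

\bibitem[PS]{PS} A.~Pillay and G.~Srour, \emph{Closed sets and chain conditions in stable theories}, J. Symbolic Logic 49 (1984), 1350--1362.

\bibitem[Sa]{Sa} S.~V.~Sam, \emph{Ideals of bounded rank symmetric tensors are generated in bounded degree}, arXiv:1510.04904.

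\bibitem[SS]{SS} B.~Sturmfels and S.~Sullivant, \emph{Toric ideals of phylogenetic invariants}, J. Comput. Biol. 12 (2005), 204--228.

\bibitem[VC]{VC} V.~N.~Vapnik and A.~Ya.~Chervonenkis, \emph{On the uniform convergence of relative frequencies of events to their probabilities}, Theory Probab. Appl. 16 (1971), 264--280.

\end{thebibliography}}

\end{document}
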